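\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[comma,authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\Rd{{\mathbb R}^d}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of strong universal consistency for nonparametric regression with privatised data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berrett, Gy\"orfi and Walk showed that a partitioning regression estimate computed from locally privatised data is strongly universally consistent. We give a short, self-contained proof of their theorem. The estimate is compared directly with the population cell averages, and all of the randomness is handled by one exponential bound, which requires only a finite second moment of the response. Neither the consistency of the non-private estimate nor an inequality for higher moments is used. The argument also lowers the factor $(\log n)^3$ in the bandwidth condition to $\log n$, and their theorem on classification then follows as a corollary.
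\end{abstract}

\noindent
{\sc AMS Classification}: 62G08, 62G20.

\noindent
{\sc Key words and phrases}: partitioning estimate, local differential privacy, strong universal consistency, self-normalised sums, classification

\section{Introduction}

Differential privacy \citep{dwork2006} limits what a published statistic can reveal about any one person. In its local form, which goes back to \citet{warner1965} and was studied from a minimax viewpoint by \citet{duchi2018}, each person randomises their own record before releasing it. It is natural to ask which guarantees of classical statistics survive this randomisation. For regression, a basic such guarantee is strong universal consistency: the $L_2$ error tends to zero almost surely whenever the response is square integrable. The non-private theory is set out in \citet{gyorfi2002}.

Under local privacy, \citet{berrett2019} constructed a universally consistent classifier, and \citet{berrett2021} proved that a privatised partitioning regression estimate is strongly universally consistent. Later work gives optimal rates in expectation for regression with bounded data \citep{gyorfikroll2022}, and treats density estimation \citep{gyorfikroll2021} and classification \citep{csaji2024,gyorfi2026}. We know of no other proof of the regression theorem than the original one, which we cite in its arXiv version of November 2020.

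That proof compares the private estimate with its non-private counterpart, and it relies on two substantial results. The first is the strong universal consistency of the non-private estimate \citep[Theorem~23.3]{gyorfi2002}, whose proof has to be adapted to truncated responses. The second is a moment inequality of \citet{devroye2018}, which is applied to several error terms with an order that grows with the sample size.

The proof given here needs neither. We compare the private estimate with the non-random cell averages of the response. An elementary inequality for ratios then leaves a deterministic approximation error and the fluctuations of two sample means, and each of these two parts is dealt with by a short lemma. The only outside facts used are the strong law of large numbers, the density of continuous compactly supported functions in $L_2$, and basic properties of expectation.

Several ingredients are borrowed. From \citet{berrett2021} we keep the counting of cells of small probability, the bound on the Laplace moment generating function, and the idea of averaging over the cells instead of taking a union bound. Centring a ratio at the ratio of expectations and approximating by continuous functions are standard devices in local averaging. Subtracting a sum of squares in the exponent, so that two moments suffice for an exponential bound, is an idea from the theory of self-normalised sums; see \citet[Lemmas~2.1 and~B.1]{bercu2008} and \citet{delyon2009} for sharper inequalities than the one we prove. Our contribution is to combine these ideas so that the non-private theorem is no longer needed.

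Section~\ref{Sec:Prelim} fixes the notation. Section~\ref{Sec:Regression} describes the estimator and states the theorem, and Section~\ref{Sec:Classification} draws the consequence for classification. The proofs are in Section~\ref{Sec:Proofs}.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Background and non-private setting}

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be i.i.d.\ in $\Rd\times\R$ with $\EXP Y^2<\infty$. Write $\mu$ for the law of $X$, $m(x)=\EXP[Y\mid X=x]$ for the regression function, and
\[
\|f\|^2=\int f(x)^2\,\mu(dx).
\]
A sequence of estimates $\hat m_n$ is \emph{strongly universally consistent} if $\|\hat m_n-m\|\to0$ a.s.\ for every such distribution of $(X,Y)$.

For $h>0$, let $A_{h,1},A_{h,2},\ldots$ be a partition of $\Rd$ into cubes of side $h$, and let $Q_h(x)$ be the centre of the cube containing $x$. On a cell of side $h_n$ that contains at least $\log n$ of $X_1,\ldots,X_n$, the non-private estimate $m_n$ is the mean of the corresponding responses. On the other cells it is zero. We quote the following result for comparison only.

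\begin{theorem}[{\citealp[Theorem~23.3]{gyorfi2002}}]
\label{Thm:NonPrivate}
The estimate $m_n$ is strongly universally consistent when $h_n\to0$ and $nh_n^d/\log n\to\infty$.
\end{theorem}

\subsection{Local differential privacy}

In the non-interactive local model, individual $i$ releases only a draw from a Markov kernel $q(\cdot\mid X_i,Y_i)$, independently of the other individuals. The kernel is \emph{$\alpha$-locally differentially private} ($\alpha$-LDP) if
\[
q(E\mid x,y)\le e^{\alpha}\,q(E\mid x',y')
\]
for all measurable sets $E$ and all $(x,y)$ and $(x',y')$.

\section{The regression estimator and its strong universal consistency}
\label{Sec:Regression}

The mechanism and the estimator are those of \citet{berrett2021}. Choose $h_n,c_n>0$, a level $0<M_n\le\infty$ and a ball $S_n$ centred at the origin. Number the cells so that $A_{h_n,j}$ meets $S_n$ exactly when $j\le N_n$. Let $[y]_M=\max\{-M,\min(y,M)\}$, and let the $\epsilon_{i,j}$ and $\zeta_{i,j}$ be centred Laplace variables of variance one, independent of each other and of the data. For noise levels $\sigma_Z,\sigma_W\ge0$, which may depend on $n$, put
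\[
Z_{i,j}=[Y_i]_{M_n}\IND_{\{X_i\in A_{h_n,j}\}}+\sigma_Z\epsilon_{i,j},
\qquad
W_{i,j}=\IND_{\{X_i\in A_{h_n,j}\}}+\sigma_W\zeta_{i,j},
\]
and
\[
\tilde\nu_n(A_{h_n,j})=\frac1n\sum_{i=1}^nZ_{i,j},
\qquad
\tilde\mu_n(A_{h_n,j})=\frac1n\sum_{i=1}^nW_{i,j}.
\]
We define these quantities for all $j$, although only those with $j\le N_n$ are released. With the threshold $t_n=c_nh_n^d$, the estimate at $x\in A_{h_n,j}$ is
\[
\tilde m_n(x)=
\begin{cases}
\tilde\nu_n(A_{h_n,j})/\tilde\mu_n(A_{h_n,j})&\text{if } j\le N_n \text{ and } \tilde\mu_n(A_{h_n,j})\ge t_n,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}
\label{Thm:Main}
Suppose that $S_n\uparrow\Rd$, $c_n\to0$, $h_n\to0$, $M_n\to\infty$ and
\begin{equation}
\label{Eq:Cond}
\frac{(1+\sigma_Z^2+\sigma_W^2)\log n}{nc_n^2h_n^{2d}}\to0.
\end{equation}
Then, whatever the distribution of $(X,Y)$ with $\EXP Y^2<\infty$,
\[
\int\{m(x)-\tilde m_n(x)\}^2\mu(dx)\to0\quad\text{a.s.}
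\]
\end{theorem}

Theorem~2 of \citet{berrett2021} is this statement for fixed $\sigma_Z,\sigma_W>0$ under the stronger condition $(\log n)^3/(nc_n^2h_n^{2d})\to0$. Theorem~\ref{Thm:Main} therefore contains it, as well as the extension to varying noise levels that they note after it. This extension matters for privacy. By their Proposition~1, which plays no part in our proofs, the mechanism is $\alpha$-LDP when $\sigma_W=2^{5/2}/\alpha$ and $\sigma_Z=2^{5/2}M_n/\alpha$. For these choices and fixed $\alpha$, condition~\eqref{Eq:Cond} becomes $M_n^2\log n/(nc_n^2h_n^{2d})\to0$.

The size of the threshold explains why Theorem~\ref{Thm:NonPrivate} can be avoided. The non-private estimate divides by cell frequencies as small as $(\log n)/n$, so its analysis must exploit the small variance of a sum over a small cell. In contrast, \eqref{Eq:Cond} makes $t_n$ of larger order than $\sqrt{(\log n)/n}$. It is then enough to bound the errors in $\tilde\nu_n$ and $\tilde\mu_n$ at this cruder scale, which can be done for the sampling error and the privacy noise together.

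\section{Consequences in classification}
\label{Sec:Classification}

Now let $Y\in\{-1,1\}$, and let $\sign z$ be $1$ for $z>0$ and $-1$ otherwise. A rule $g$ has error probability $L(g)=\PROB\{g(X)\ne Y\}$, which is minimised by $g^*=\sign m$. With no truncation and with $\sigma_Z$ fixed, consider the private partitioning rule
\[
g_n(x)=\sign\bigl(\tilde\nu_n(A_{h_n,j})\IND_{\{j\le N_n\}}\bigr),\qquad x\in A_{h_n,j}.
\]
The next result is Theorem~3 of \citet{berrett2021}, where it has a separate proof. Since \eqref{Eq:Cond} contains only one logarithm, we can deduce it from Theorem~\ref{Thm:Main}.

\begin{theorem}
\label{Thm:Class}
If $S_n\uparrow\Rd$, $h_n\to0$ and $nh_n^{2d}/\log n\to\infty$, then $L(g_n)\to L(g^*)$ a.s.\ for every distribution of $(X,Y)$.
\end{theorem}

\section{Proofs and auxiliary results}
\label{Sec:Proofs}

For $x$ in the cell $A=A_{h_n,j}$, define the non-random cell average
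\[
\bar m_n(x)=\frac{\EXP\bigl[[Y]_{M_n}\IND_{\{X\in A\}}\bigr]}{\mu(A)},
\]
with $0/0=0$, and the centred errors
\[
\Delta_n(x)=\tilde\nu_n(A)-\bar m_n(x)\mu(A),
\qquad
\Gamma_n(x)=\tilde\mu_n(A)-\mu(A).
\]
Let $B_n$ be the union of the cells with $j>N_n$ or $\mu(A_{h_n,j})<2t_n$, and write $s_n^2=1+\sigma_Z^2+\sigma_W^2$. Our first lemma is deterministic, and the second accounts for all of the randomness.

\begin{lemma}
\label{Lem:Approx}
If $S_n\uparrow\Rd$, $c_n\to0$, $h_n\to0$ and $M_n\to\infty$, then $\|\bar m_n-m\|\to0$ and $\|\bar m_n\IND_{B_n}\|\to0$.
\end{lemma}

\begin{proof}
Given $\delta>0$, take a continuous $\phi$ of compact support with $\|m-\phi\|\le\delta$. Then $\phi_n=\phi\circ Q_{h_n}$ tends to $\phi$ uniformly. Since $Y$ and $m(X)$ have the same conditional mean given $Q_{h_n}(X)$,
\[
\bar m_n(X)-\phi_n(X)=\EXP\bigl[\,[Y]_{M_n}-Y+m(X)-\phi_n(X)\bigm| Q_{h_n}(X)\bigr].
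\]
Conditional expectation is a contraction in $L_2$, so
\[
\|\bar m_n-\phi_n\|\le\bigl\{\EXP([Y]_{M_n}-Y)^2\bigr\}^{1/2}+\|m-\phi_n\|.
\]
The first term on the right tends to zero by dominated convergence. Hence $\limsup_n\|\bar m_n-\phi\|\le\delta$ and $\limsup_n\|\bar m_n-m\|\le2\delta$.

The support of $\phi$ meets $O(h_n^{-d})$ cells, and for large $n$ all of them have $j\le N_n$. Those contained in $B_n$ then have mass less than $2c_nh_n^d$ each, so $\|\phi\IND_{B_n}\|^2=O(c_n)\to0$. Hence $\limsup_n\|\bar m_n\IND_{B_n}\|\le\delta$. As $\delta$ was arbitrary, both claims follow.
\end{proof}

\begin{lemma}
\label{Lem:Fluct}
Let $f_n$ be non-random functions with $\sup_n\|f_n\|<\infty$. Then, almost surely, $\|f_n\Delta_n\|$ and $\|f_n\Gamma_n\|$ are $O\bigl(s_n\sqrt{(\log n)/n}\bigr)$.
\end{lemma}

\begin{proof}
It suffices to treat $\Delta_n$, since $\Gamma_n$ is the case $Y\equiv1$, $M_n=\infty$ with noise $\sigma_W\zeta_{i,j}$. For $n\ge2$, set
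\[
\lambda=\frac1{s_n}\sqrt{\frac{\log n}{n}},
\qquad
K_n=2\log n+\lambda^2\sum_{i=1}^n\bigl(Y_i^2+\EXP Y^2+\sigma_Z^2\bigr).
\]
Note that $K_n$ does not depend on the cell, and that $K_n=O(\log n)$ a.s.\ by the strong law of large numbers for $Y_i^2$.

Fix $x\in A_{h_n,j}$ and put $V_i=[Y_i]_{M_n}\IND_{\{X_i\in A_{h_n,j}\}}$, so that $V_i^2\le Y_i^2$ and
\[
n\Delta_n(x)=\sum_{i=1}^n(V_i-\EXP V_i+\sigma_Z\epsilon_{i,j}).
\]
For every real $u$ we have $e^{u-u^2}\le1+u+u^2$. Indeed, for $|u|\le1$ even $e^u\le1+u+u^2$, while for $|u|\ge1$ the left side is at most $1$ and the right side is at least $1$. Taking $u=\pm\lambda V_i$ gives
\[
\EXP e^{\pm\lambda V_i-\lambda^2Y_i^2}\le1\pm\lambda\EXP V_i+\lambda^2\EXP Y^2\le e^{\pm\lambda\EXP V_i+\lambda^2\EXP Y^2}.
\]
Also, because $\lambda\sigma_Z\le1$,
\[
\EXP e^{\pm\lambda\sigma_Z\epsilon_{i,j}}=(1-\lambda^2\sigma_Z^2/2)^{-1}\le e^{\lambda^2\sigma_Z^2}.
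\]
By independence, these bounds multiply to $\EXP e^{\pm n\lambda\Delta_n(x)-K_n}\le n^{-2}$. Thus
\[
R_n(x):=e^{(n\lambda|\Delta_n(x)|-K_n)/2}
\quad\text{satisfies}\quad
\EXP R_n(x)^2\le2n^{-2}.
\]
By Fubini's theorem, $\EXP\sum_n\|f_nR_n\|^2\le2\sum_nn^{-2}\|f_n\|^2<\infty$, and so $\|f_nR_n\|\to0$ a.s. Finally, $v\le e^{v/2}$ for all real $v$, which gives $n\lambda|\Delta_n|\le K_n+R_n$. Therefore
\[
n\lambda\|f_n\Delta_n\|\le K_n\|f_n\|+\|f_nR_n\|=O(\log n)\quad\text{a.s.},
\]
and dividing by $n\lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We claim that, at every point,
\begin{equation}
\label{Eq:Ratio}
|\tilde m_n-\bar m_n|\le\frac{|\Delta_n|+|\bar m_n\Gamma_n|}{t_n}+|\bar m_n|\IND_{B_n}.
\end{equation}
Consider a cell $A=A_{h_n,j}$. If $j\le N_n$ and $\tilde\mu_n(A)\ge t_n$, then \eqref{Eq:Ratio} holds on $A$ because
\[
\tilde m_n-\bar m_n=\frac{\Delta_n-\bar m_n\Gamma_n}{\tilde\mu_n(A)}.
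\]
Otherwise $\tilde m_n=0$ on $A$, and the left side of \eqref{Eq:Ratio} is $|\bar m_n|$. In this case either $A\subset B_n$, or $\tilde\mu_n(A)<t_n$ and $\mu(A)\ge2t_n$, so that $|\Gamma_n|>t_n$. Both alternatives give \eqref{Eq:Ratio}.

Taking norms, we obtain
\[
\|\tilde m_n-m\|\le\|\bar m_n-m\|+\|\bar m_n\IND_{B_n}\|+\frac{\|\Delta_n\|+\|\bar m_n\Gamma_n\|}{t_n}.
\]
The first two terms tend to zero by Lemma~\ref{Lem:Approx}. Since $\|\bar m_n\|^2\le\EXP Y^2$, Lemma~\ref{Lem:Fluct} applies with $f_n=1$ and with $f_n=\bar m_n$. It shows that the last term is a.s.\ $O\bigl(s_n\sqrt{(\log n)/(nt_n^2)}\bigr)$, which tends to zero by~\eqref{Eq:Cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Class}]
Form $\tilde m_n$ with $M_n=\infty$, $\sigma_W=0$ and $c_n=\{(\log n)/(nh_n^{2d})\}^{1/4}$. These choices satisfy the conditions of Theorem~\ref{Thm:Main}. We have $g_n\tilde m_n\ge0$ everywhere, so wherever $g_n=-g^*$,
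\[
|m|\le|m|+g_n\tilde m_n=g^*(m-\tilde m_n)\le|m-\tilde m_n|.
\]
Since $L(g)=\frac12\int(1-gm)\,d\mu$ for any rule $g$, it follows that
\[
0\le L(g_n)-L(g^*)=\int_{\{g_n\ne g^*\}}|m|\,d\mu\le\|m-\tilde m_n\|\to0\quad\text{a.s.}\qedhere
\]
\end{proof}

\end{document}
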